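\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumitem,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\TIL}{\mathsf{ftil}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{A density P\'osa--Seymour theorem via fractional covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Gallai [On maximal paths and circuits of graphs, 1959] bounded the number of edges in a graph without a long path. We prove a counterpart of their theorem for every higher chromatic number. For each $r\ge3$ and all $r^2\le N\le n$, we determine up to $o(n^2)$ the number of edges that forces an $n$-vertex graph to contain the $(r-1)$-th power of a path, or of a cycle, on $N$ vertices. We also prove a density version of the Bandwidth Theorem. Both results follow from a sharp bound for connected fractional clique tilings. We obtain that bound using fractional covers, the approach to tilings taken in [Hladk\'y, Hu, Piguet: Koml\'os's tiling theorem via graphon covers, arXiv:1607.08415].
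\end{abstract}

\maketitle

\section{Introduction}

The largest number of edges in an $n$-vertex graph without a copy of $F$ is denoted by $\ex(n,F)$. For a fixed graph $F$, the Erd\H{o}s--Stone Theorem determines it up to $o(n^2)$. When $F$ has linearly many vertices, the two basic results are the theorems of Erd\H{o}s and Gallai~\cite{EG} on matchings and on paths. Faudree and Schelp~\cite{FS} made the latter exact for all parameters. The $r$-chromatic counterpart of a matching is a \emph{$K_r$-tiling}, that is, a collection of vertex-disjoint copies of $K_r$. The $r$-chromatic counterpart of a path is its $(r-1)$-th power.

Hladk\'y, Hu and Piguet~\cite{HHP} used fractional covers to reprove the minimum degree tiling theorem of Koml\'os~\cite{Kom}. They pointed out how little is known under an average degree condition, and suggested that their approach might help there. Grosu and Hladk\'y~\cite{GH} had treated bipartite tiles, and Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} had found the threshold for triangles. The asymptotic threshold for $K_4$ was found later by Hou, Hu, Liu and Zhang~\cite{HHLZ}. In this paper we apply fractional covers to \emph{connected} clique tilings. This gives the asymptotic density threshold for every power of a path of every length.

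\subsection{The P\'osa--Seymour Theorem and its density version}

We write $P_N^p$ and $C_N^p$ for the graphs obtained from the path and the cycle on $N$ vertices by joining all pairs at distance at most $p$. Throughout, $r\ge3$ is fixed and $p=r-1$.

The minimum degree problem is solved. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved for large $n$ the conjecture of P\'osa and Seymour that minimum degree $(1-1/r)n$ forces $C_n^{r-1}$. The thresholds for shorter lengths are due to Allen, B\"ottcher and Hladk\'y~\cite{ABH} for $r=3$, and to Hng~\cite{Hng} in general. For the number of edges, the results we know of concern the two ends of the range. Yuan~\cite{Yuan} determined $\ex(n,P_N^{r-1})$ for fixed $N$ and large $n$, following work of Xiao, Katona, Xiao and Zamora~\cite{XKXZ}. The case $N=n$ is covered by a theorem of Alon and Yuster~\cite{AY}.

To describe what happens in between, put $\kappa=N/(rn)$ and $y=1-r\kappa$. Each of the following graphs is the complete join of several independent sets of equal size and one disjoint union of cliques. Sizes are given as fractions of $n$.
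\begin{itemize}
\item[($\mathrm A_j$)] There are $j$ independent sets, and one clique of size $(r-j)\kappa$.
\item[(B)] There are $r-2$ independent sets of size $y$, and two cliques of sizes $y$ and $1-(r-1)y$.
\item[(C)] There are $r-2$ independent sets, several cliques of size $2\kappa$, and at most one smaller clique.
\end{itemize}
The next definition records the smallest proportion of pairs that these graphs miss. The best sizes in (C) are given in Section~\ref{sec:f}.

\begin{defn}\label{def:f}
Let $\kappa_0=\frac1{2(r-1)}$ and $f_r(0)=\frac1{r-1}$. For $0<\kappa\le\kappa_0$, put $m=\lfloor\kappa_0/\kappa\rfloor$ and
\[
f_r(\kappa)=\begin{cases}
4m\kappa-4m\big(m(r-1)+1\big)\kappa^2&\text{if }2\big(m(r-1)+1\big)\kappa\ge1,\\[3pt]
\frac{(1-2(m+1)\kappa)^2}{r-2}+4m(m+1)\kappa^2&\text{otherwise.}
\end{cases}
\]
For $\kappa_0\le\kappa\le\frac1r$, put $y=1-r\kappa$, and let $f_r(\kappa)$ be the smallest of the numbers
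\[
A_j=\frac{(1-(r-j)\kappa)^2}{j}\quad(1\le j\le r-2)\qquad\text{and, if $y\le\kappa$,}\qquad B=2y-ry^2 .
\]
\end{defn}

Our main result says that these constructions are asymptotically optimal.

\begin{thm}\label{thm:main}
For every $r\ge3$ and $\epsilon>0$ there exists $n_0$ such that the following holds. Suppose that $n>n_0$ and $r^2\le N\le n$, and let $\kappa=N/(rn)$. Then
\[
\ex(n,P_N^{r-1})=\big(1-f_r(\kappa)\pm\epsilon\big)\frac{n^2}2 .
\]
Furthermore,
\[
\ex(n,C_N^{r-1})=\begin{cases}
\big(1-f_r(\kappa)\pm\epsilon\big)\frac{n^2}2&\text{if $r$ divides $N$,}\\[3pt]
\big(1-\min\{f_r(\kappa),\frac1r\}\pm\epsilon\big)\frac{n^2}2&\text{otherwise.}
\end{cases}
\]
\end{thm}

For example, let $x_0=(24+3\sqrt2)/31\approx0.911$. The edge density that forces the square of a path on $xn$ vertices is $1-\frac43x(1-x)$ on $[\frac12,\frac34]$, then $1-(1-\frac23x)^2$ on $[\frac34,x_0]$, and $1-(1-x)(3x-1)$ on $[x_0,1]$. Below $\frac12$ it has infinitely many quadratic pieces.

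A graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that the ends of each edge are at most $b$ positions apart. The Bandwidth Theorem of B\"ottcher, Schacht and Taraz~\cite{BST} states that minimum degree $(1-1/r+\epsilon)n$ forces every $r$-colourable $n$-vertex graph of bounded degree and sublinear bandwidth. We obtain a density version.

\begin{thm}\label{thm:band}
For every $r\ge3$, $\Delta$ and $\epsilon>0$ there exist $\beta>0$ and $n_0$ such that the following holds for $n>n_0$. Suppose that $F$ is an $r$-colourable graph on $N\le n$ vertices, with maximum degree at most $\Delta$ and bandwidth at most $\beta n$. Then
\[
\ex(n,F)\le\Big(1-\min\Big\{f_r\Big(\frac N{rn}\Big),\frac1r\Big\}+\epsilon\Big)\frac{n^2}2 .
\]
For each fixed $x\in(\frac1r,1]$ and $N=\lfloor xn\rfloor$, this bound is asymptotically best possible once $\Delta$ is large enough in terms of $r$ and $x$.
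\end{thm}

By~\cite{BPTW}, the case $r=4$ applies to all planar graphs of bounded degree.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and collects properties of $f_r$. Section~\ref{sec:til} introduces connected tilings and their covers. In Section~\ref{sec:dens} we state a weighted version of our result and deduce Theorems~\ref{thm:main} and~\ref{thm:band} from it. The weighted version is proved in Section~\ref{sec:proof}. We close with comments on the method and on open problems in Sections~\ref{sec:compare} and~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted graphs}

All graphs are finite and simple. Let $G$ be a graph on a vertex set $V$. For $z\in\mathbb R^V$ and $A\subset V$ we write $z(A)=\sum_{v\in A}z(v)$. We identify vertices and sets of vertices with their indicator vectors, and write $\langle\cdot,\cdot\rangle$ for the standard inner product. The symbol $[\,\cdot\,]$ around a statement equals $1$ if the statement holds, and $0$ otherwise.

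Put $M(u,v)=0$ if $uv$ is an edge, and $M(u,v)=1$ otherwise. In particular, $M(v,v)=1$. We extend $M$ to a symmetric bilinear form on $\mathbb R^V$. A \emph{weighting} is a vector $\mu\ge0$, and it is a \emph{probability weighting} if $\mu(V)=1$. We write
\[
q(\mu)=M(\mu,\mu).
\]
For the uniform probability weighting, $q(\mu)=1-2e(G)/|V|^2$. If $P_1,\dots,P_j$ are disjoint independent sets, then every weighting satisfies
\begin{equation}\label{eq:indep}
q(\mu)\ge\sum_{i=1}^j\mu(P_i)^2 .
\end{equation}

\subsection{The Regularity lemma}

We use the following standard consequence of Szemer\'edi's Regularity lemma (see~\cite{KS}). The edges of $R$ are the $\eta$-regular pairs of density at least $d$.

\begin{lem}\label{lem:reg}
For all $0<2\eta\le d<1$ there is $k_0$ with the following property. For every graph $G$ of sufficiently large order $n$ there are disjoint sets $V_1,\dots,V_k\subset V(G)$ of a common size $L\ge(1-\eta)n/k$, where $k\le k_0$, and a graph $R$ on $\{1,\dots,k\}$ such that
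\begin{enumerate}[label=(\alph*)]
\item $2e(R)/k^2\ge2e(G)/n^2-d-5\eta$, and
\item if $ij\in E(R)$ and $X\subset V_j$ has size more than $\eta L$, then all but at most $\eta L$ vertices of $V_i$ have at least $d|X|/2$ neighbours in $X$.
\end{enumerate}
\end{lem}

\subsection{The function $f_r$}\label{sec:f}

Suppose first that $0<\kappa\le\kappa_0$ and $m=\lfloor\kappa_0/\kappa\rfloor$. Define
\begin{equation}\label{eq:lambda}
\lambda=\max\Big\{2m\kappa,\frac{1-2(m+1)\kappa}{r-2}\Big\},\qquad W=4(m+1)\kappa(\lambda-m\kappa),
\end{equation}
and $w=1-(r-2)\lambda-2m\kappa$. Then $2m\kappa\le\lambda\le2(m+1)\kappa$ and $0\le w\le2\kappa$. Moreover, $\lambda=2m\kappa$ or $w=2\kappa$, and these are the two cases of Definition~\ref{def:f}. In each case, substitution gives
\begin{equation}\label{eq:fdual}
f_r(\kappa)=(r-2)\lambda^2+4m(m-1)\kappa^2+4m\kappa w=2\lambda-(r-2)\lambda^2-W .
\end{equation}
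The middle expression is the proportion of pairs missing from the graph (C) with independent sets of size $\lambda$, with $m$ cliques of size $2\kappa$, and with one clique of size $w$.

\begin{fact}\label{fact:W}
If $a_1,\dots,a_k\in[0,2\kappa]$ have sum $a$, then $a^2-\sum_ia_i^2\ge2\lambda a-W$.
\end{fact}

\begin{proof}
The function $2\lambda a-a^2+\sum_ia_i^2$ is affine in each $a_i$. So it attains its maximum when some number $l$ of the variables equal $2\kappa$ and the others vanish. Its value is then $4l\kappa(\lambda-(l-1)\kappa)$. Passing from $l$ to $l+1$ adds $4\kappa(\lambda-2l\kappa)$, so this value is largest for $l=m+1$, where it equals $W$.
\end{proof}

Suppose next that $\kappa_0\le\kappa\le1/r$, so that $0\le y\le(r-2)\kappa$. We have
\begin{equation}\label{eq:AB}
A_j=4\kappa y+\frac{(y-j\kappa)^2}{j},\qquad B=4\kappa y+(r-2)y(2\kappa-y).
\end{equation}
Hence both parts of Definition~\ref{def:f} give $f_r(\kappa_0)=4\kappa_0(1-r\kappa_0)$. Using the index $\lfloor y/\kappa\rfloor$ in~\eqref{eq:AB}, we also see that
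\begin{equation}\label{eq:round}
f_r(\kappa)\le4\kappa y+\kappa^2/j\qquad\text{for every integer $j$ with $1\le j\le y/\kappa$.}
\end{equation}

\begin{fact}\label{fact:f}
The function $f_r$ is continuous on $[0,\frac1r]$, with $f_r(\frac1{2r})=\frac1r$ and $f_r(\frac1r)=0$. There is $\gamma>0$ such that $f_r(\kappa')\ge f_r(\kappa)+\gamma(\kappa-\kappa')$ whenever $\kappa_0\le\kappa'\le\kappa\le\frac1r$.
\end{fact}

\begin{proof}
At each breakpoint in $(0,\kappa_0)$ the two adjacent formulas describe the same graph (C). As $\kappa\to0$, both $\lambda$ and $2m\kappa$ tend to $\frac1{r-1}$, and so does~\eqref{eq:fdual}. The term $B$ enters the minimum at $y=\kappa$, where $B\ge A_1$. This proves continuity. The two values follow by substitution. Finally, each $A_j$ has a negative derivative in $\kappa$ on $[\kappa_0,\frac1r]$. So does $B$ on its closed range, because there $y\le\frac1{r+1}$.
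\end{proof}

\section{Connected tilings in weighted graphs}\label{sec:til}

Two $r$-cliques of $G$ are \emph{linked} if they share $r-1$ vertices. The classes of the equivalence relation generated by links are the \emph{$K_r$-components} of $G$. A family of $r$-cliques is \emph{closed} if it is a union of $K_r$-components.

\begin{defn}
Let $\C$ be a family of $r$-cliques and $\mu$ a weighting. A \emph{$\C$-tiling} of $\mu$ is a function $\ft:\C\to[0,\infty)$ whose \emph{load} $\pi=\sum_T\ft(T)T$ satisfies $\pi\le\mu$. Its \emph{size} is $\sum_T\ft(T)$, and its \emph{tiles} are the cliques $T$ with $\ft(T)>0$. We write $\TIL(\C,\mu)$ for the maximum size of a $\C$-tiling of $\mu$. A \emph{cover} of $\C$ is a vector $\cc\ge0$ with $\cc(T)\ge1$ for all $T\in\C$.
\end{defn}

By LP duality, $\TIL(\C,\mu)$ is the minimum of $\langle\cc,\mu\rangle$ over all covers. It is thus a minimum of finitely many linear functions of $\mu$, and so it is continuous. We call a cover \emph{optimal} if it attains the minimum. For a maximum tiling with load $\pi$ and an optimal cover $\cc$, complementary slackness says that
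\begin{equation}\label{eq:slack}
\cc(T)=1\text{ for every tile $T$,}\qquad\text{and}\qquad\pi(v)=\mu(v)\text{ whenever }\cc(v)>0 .
\end{equation}

Now let $\C$ be closed, let $\cc$ be a cover, and put $D=\{v:\cc(v)=0\}$. Fix $T\in\C$ with $\cc(T)=1$. The \emph{type} of $T$ is $j(T)=|T\cap D|$, which is at most $r-1$. For $u\in T\cap D$, let $P_u$ be the set of all $v\in D$ for which $u$ is the only vertex of $T$ with $M(u,v)=1$. These sets are disjoint, and we write $P$ for their union.

\begin{lem}\label{lem:solo}
In this setting the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item We have $M(v,T)\ge1$ for $v\in D$, and $M(v,T)\ge2$ for $v\in D\setminus P$. Hence $M(T,\nu)\ge2\nu(V)-\nu(P)$ for every weighting $\nu$ supported on $D$.
\item Each set $P_u$ is independent.
\item Every clique $S\subset D$ satisfies $|S\cap P|\le\min\{|S|,j(T),r-2\}$, unless $|S|=j(T)=r-1$ and $S$ lies in a member of $\C$.
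\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $v\in D$ and $u\in T$, and that $v$ is adjacent to all of $T-u$. Then $T-u+v$ is an $r$-clique, which belongs to $\C$ since $\C$ is closed. Its $\cc$-weight is $1-\cc(u)$, so $u\in D$. As $T\not\subset D$, this proves (a).

If $v,v'\in P_u$ were adjacent, then $T'=T-u+v\in\C$ would satisfy $\cc(T')=1$ and $M(v',T')=0$. This contradicts (a) for $T'$, and proves (b).

By (b), $S$ meets each $P_u$ at most once. So the inequality in (c) can fail only if $|S\cap P|=j(T)=r-1$. In that case replace the vertices $u\in T\cap D$, one at a time, by the vertex of $S\cap P_u$. All the intermediate sets are $r$-cliques, so $S\cap P$ lies in a member of $\C$. If $S$ had a further vertex, then $S$ would contain a member of $\C$ of $\cc$-weight zero. Hence $S=S\cap P$.
\end{proof}

The next lemma allows us to remove a maximum tiling while keeping track of a single tile.

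\begin{lem}\label{lem:peel}
Let $\C$ be closed and $\kappa=\TIL(\C,\mu)>0$. Fix a maximum tiling with load $\pi$ and an optimal cover, and put $\mu'=\mu-\pi$. Then $\mu'$ is supported on $D$, and some tile $T$ satisfies
\begin{equation}\label{eq:peel}
q(\mu)\ge j(T)\kappa^2+2\kappa M(T,\mu')+q(\mu').
\end{equation}
Moreover, $q(\mu)\ge4\kappa(\mu(V)-r\kappa)$.
\end{lem}

\begin{proof}
The first assertion follows from~\eqref{eq:slack}. For any tiles $T$ and $T'$, Lemma~\ref{lem:solo}(a) applied to $T'$ gives $M(T,T')\ge j(T)$. Therefore
\[
q(\mu)-q(\mu')=\sum_T\ft(T)\big(M(T,\pi)+2M(T,\mu')\big)\ge\sum_T\ft(T)\big(j(T)\kappa+2M(T,\mu')\big),
\]
and~\eqref{eq:peel} follows by averaging. By Lemma~\ref{lem:solo}(a),(b) and~\eqref{eq:indep}, the right-hand side of~\eqref{eq:peel} is at least $4\kappa\mu'(V)+\sum_u(\kappa-\mu'(P_u))^2$. Since $\mu'(V)=\mu(V)-r\kappa$, the last assertion follows.
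\end{proof}

\section{The density theorem}\label{sec:dens}

Here is the weighted version of our result.

\begin{thm}\label{thm:weighted}
Let $r\ge3$ and $0<\kappa\le\frac1r$. Suppose that $\mu$ is a probability weighting of a graph $G$.
If $q(\mu)<f_r(\kappa)$, then $G$ has a $K_r$-component $\C$ with $\TIL(\C,\mu)>\kappa$.

Furthermore, if $q(\mu)<\frac1r$, then every $K_r$-component that maximizes $\TIL(\cdot,\mu)$ has a member that lies in an $(r+1)$-clique.
\end{thm}

We postpone the proof to Section~\ref{sec:ProofKomlos}, and first turn connected tilings into embeddings. This step is standard. It goes back to the connected matchings of \L uczak~\cite{Luc}, and the use of a larger clique to permute colours appears in~\cite{ABH,BST,LS}. Our embeddings are not spanning, so a greedy argument is enough.

\begin{prop}\label{prop:embed}
For every $r\ge3$, $\Delta$ and $\epsilon>0$ there exist $\beta>0$ and $n_0$ such that the following holds for $n>n_0$. Let $F$ be a properly coloured graph on $\{1,\dots,N\}$, where $N\le n$. Suppose that $F$ has maximum degree at most $\Delta$, and that $|z-z'|\le\beta n$ for every edge $zz'$. Let $G$ be an $n$-vertex graph with $2e(G)\ge(1-f_r(\frac N{rn})+\epsilon)n^2$. Then $G$ contains $F$ in each of the following cases.
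\begin{enumerate}[label=(\roman*)]
\item The colours are $1,\dots,r$, and each of them appears $|I|/r\pm2$ times in every interval $I$.
\item The colours are among $1,\dots,r+1$, colour $r+1$ appears only among the first $\beta n$ vertices, and $2e(G)\ge(1-\frac1r+\epsilon)n^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\kappa=N/(rn)$. The hypothesis implies $f_r(\kappa)\ge\epsilon$. By Fact~\ref{fact:f} there is $\delta>0$, depending only on $r$ and $\epsilon$, such that $\kappa+\delta\le\frac1r$ and $f_r(\kappa+\delta)>f_r(\kappa)-\epsilon/2$. Let $d=\epsilon/4$, and choose $\eta$ small in terms of $d,\delta,\Delta$. Take $k_0$ from Lemma~\ref{lem:reg}. Then choose $\beta$ small in terms of all these constants, and $n_0$ large.

Apply Lemma~\ref{lem:reg} to $G$, and let $\mu$ be the uniform probability weighting of $R$. Then $q(\mu)<f_r(\kappa+\delta)$, and in case (ii) also $q(\mu)<\frac1r$. Theorem~\ref{thm:weighted} gives a $K_r$-component $\C$ of $R$ and a $\C$-tiling $\ft$ of size $\kappa^*>\kappa+\delta$. In case (ii) it also gives $T_0\in\C$ and a vertex $v_0$ adjacent to all of $T_0$. In case (i) let $T_0\in\C$ be arbitrary.

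Let $\Gamma$ be the graph whose vertices are the orderings of the members of $\C$, two of them being adjacent if they differ in exactly one position. Fix an ordering of $T_0$, and let $\Gamma_0$ be its component in $\Gamma$. By following links we see that every member of $\C$ has an ordering in $\Gamma_0$. In case (ii), any two positions of $T_0$ can be exchanged in three steps with the help of $v_0$. So in that case $\Gamma_0=\Gamma$.

We first construct a homomorphism $\varphi:F\to R$. Cut $\{1,\dots,N\}$ into consecutive \emph{blocks} of $b=\lceil\beta n\rceil$ vertices, and group these into \emph{segments} of $\lceil\beta^{-1/2}\rceil$ consecutive blocks. The last block and the last segment may be shorter. Independently for each segment, pick $T\in\C$ with probability $\ft(T)/\kappa^*$, and then a uniformly random ordering of $T$ among those in $\Gamma_0$. Give this ordered clique to all blocks of the segment. In each block, map the vertices of colour $i\le r$ to the $i$-th vertex of its ordered clique.

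The expected number of vertices mapped to a given vertex of $R$ is at most
\[
\frac{N}{r\kappa^*k}+O(\beta^{-1/2})=\frac{\kappa}{\kappa^*}\cdot\frac nk+O(\beta^{-1/2})\le(1-3\delta)\frac nk+O(\beta^{-1/2}).
\]
Here we used the balance of colours in case (i), the uniform ordering in case (ii), and $\kappa^*\le\frac13$. The variance is $O(\beta^{1/2}n^2)$. By Chebyshev's inequality we can fix an outcome in which each of these $k$ numbers is at most $(1-\frac52\delta)n/k$.

Now change the ordered cliques of at most $k^r+2$ initial blocks in each segment, following walks in $\Gamma_0$, so that consecutive blocks receive equal or adjacent vertices of $\Gamma_0$. We also arrange that the first two blocks receive $T_0$, and we map colour $r+1$ to $v_0$. Each edge of $F$ lies within one block or two consecutive blocks. If its colours are at most $r$, then one of its two colours has the same image in both blocks, so the edge is mapped to two distinct vertices of one clique. Thus we have a homomorphism $\varphi$. The changes affect $O(k^r\beta^{1/2}n)$ vertices, so for every $i$,
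\[
|\varphi^{-1}(i)|\le(1-2\delta)n/k\le(1-\delta)L .
\]

Finally, we embed the vertices $z=1,\dots,N$ in order. Just before vertex $\max\{1,z-b\}$ is embedded, let $X_z$ be the set of unused vertices of $V_{\varphi(z)}$. It has size at least $\delta L$. To embed $z$, choose an unused vertex of $X_z$ that has at least $d|X_{z'}|/2$ neighbours in $X_{z'}$ for each later neighbour $z'$ of $z$. Then shrink each such $X_{z'}$ to the neighbours of the chosen vertex. All these sets keep size at least $(d/2)^\Delta\delta L$. At most $b$ vertices of $X_z$ are already used, and at most $\Delta\eta L$ fail the degree requirement. Hence the choice is always possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bounds, order the path naturally, and order the cycle as $1,N,2,N-1,\dots$. The bandwidth is then at most $2r$. For the path, and for the cycle when $r$ divides $N$, the periodic $r$-colouring satisfies (i) of Proposition~\ref{prop:embed}. Otherwise, let $a\in\{1,\dots,r-1\}$ be the residue of $N$ modulo $r$. Colour the cycle by $a$ runs $1,\dots,r+1$ followed by runs $1,\dots,r$, which is possible since $N\ge r^2$. Then (ii) applies.

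For the lower bounds, consider a graph ($\mathrm A_j$), (B) or (C) that attains $f_r(\kappa)$. We claim that an $(r-1)$-th power of a path in it has at most $r\kappa n+O(1)$ vertices. In ($\mathrm A_j$), any $r$ consecutive vertices of the path include $r-j$ vertices of the clique, and the claim follows. In (B) and (C), any $r$ consecutive vertices meet exactly one of the disjoint cliques, and they meet it at least twice. So this is the same clique all along the path. In (C) it has at most $2\kappa n+O(1)$ vertices, which suffices. In (B), since $y\le\kappa$, either clique together with the independent sets has at most $r\kappa n+O(1)$ vertices.

Now fix a small $\delta>0$. If $\kappa\ge2\delta$, use the construction for $\kappa-\delta$. Otherwise use the $(r-1)$-partite Tur\'an graph. By uniform continuity of $f_r$, this gives the lower bound for $P_N^{r-1}$, and hence for $C_N^{r-1}$. If $r$ does not divide $N$, then $C_N^{r-1}$ is not $r$-colourable, so the $r$-partite Tur\'an graph avoids it as well.
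\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
The bound is case (ii) of Proposition~\ref{prop:embed}. The term $f_r$ is needed for $F=P_N^{r-1}$. To see that $\frac1r$ is needed, take the $(r-1)$-th power of a long path with its periodic colouring, replace each vertex of colour $r$ by $t$ non-adjacent twins, and keep the first $N$ vertices. This graph has bounded degree and bandwidth. Its $r$-colouring is unique up to renaming colours, and one class has $\frac{t}{t+r-1}N-O(1)$ vertices. If $\frac{xt}{t+r-1}>\frac1r$, then the $r$-partite Tur\'an graph does not contain it.
\end{proof}

\section{Proof of Theorem~\ref{thm:weighted}}\label{sec:proof}\label{sec:ProofKomlos}

The main part of the statement splits into two propositions. In both, $\mu$ is a probability weighting of a graph $G$.

\begin{prop}\label{prop:small}
Let $0<\kappa\le\kappa_0$. If $\TIL(\C,\mu)\le\kappa$ for every $K_r$-component $\C$, then $q(\mu)\ge f_r(\kappa)$.
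\end{prop}

\begin{prop}\label{prop:large}
If $\C$ is closed and $\kappa=\TIL(\C,\mu)\ge\kappa_0$, then $q(\mu)\ge f_r(\kappa)$.
\end{prop}

For $\kappa\le\kappa_0$, the main part of Theorem~\ref{thm:weighted} is Proposition~\ref{prop:small}. Let $\kappa>\kappa_0$, and suppose that the largest tiling number $\kappa^*$ of a $K_r$-component is at most $\kappa$. (We set $\kappa^*=0$ if there is no $r$-clique.) One of the two propositions gives $q(\mu)\ge f_r(\max\{\kappa^*,\kappa_0\})$, which is at least $f_r(\kappa)$ by Fact~\ref{fact:f}. So it remains to prove the two propositions and the ``furthermore'' part.

\subsection{Overview of the proof for small tilings}

We remove maximum tilings from the $K_r$-components one after another. Each removal comes with its own cover, and this cover vanishes on everything that is left. Lemma~\ref{lem:solo} then yields many missing edges between the tiles just removed and the remainder.

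We sort the missing edges into $r-1$ layers that imitate the graph (C). There is one layer for each independent set, and a top layer for the disjoint cliques. Each layer is bounded below by a linear function of its weight, of slope $2\lambda$, and these bounds add up to~\eqref{eq:fdual}. The process has to be stopped at the right time. When it stops after exactly two steps, we need an extra estimate inside the second tiling.

\subsection{Small tilings}

We prove Proposition~\ref{prop:small}. Let $\lambda$ and $W$ be as in~\eqref{eq:lambda}, and note that $\lambda\ge2\kappa$.

Put $\mu_0=\mu$. In step $g=1,2,\dots$, choose a $K_r$-component $\C_g$ that maximizes $\kappa_g=\TIL(\C_g,\mu_{g-1})$. Apply Lemma~\ref{lem:peel} to get a load $\pi_g$, a remainder $\mu_g=\mu_{g-1}-\pi_g$, and a tile $T_g$ of type $j_g$. Types of tiles from step $g$ always refer to the cover used in step $g$. We stop after $s\ge0$ steps, as soon as
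\[
2(\kappa_1+\dots+\kappa_s)\ge\lambda\qquad\text{or}\qquad\text{the support of $\mu_s$ contains no $r$-clique.}
\]
Since $\TIL(\C_g,\mu_g)=0$, the components $\C_g$ are distinct, and the process does stop. We have $\kappa\ge\kappa_1\ge\dots\ge\kappa_s>0$. Write
\[
\nu=\mu_s,\qquad K=\kappa_1+\dots+\kappa_s,\qquad K_{>g}=\kappa_{g+1}+\dots+\kappa_s .
\]

Next, decompose $\nu=\sum_S\nu_SS$ into cliques as follows. Take a maximal clique in the support, subtract the largest possible multiple of it, and repeat. If $S$ is chosen no later than $S'$, then $M(v,S)\ge1$ for all $v\in S'$. So $M(S,S')\ge\min\{|S|,|S'|\}$ for any two of these cliques. With $\sigma_i=\sum_{|S|\ge i}\nu_S$ this gives
\begin{equation}\label{eq:nu}
\nu(V)=\sum_{i\ge1}\sigma_i,\qquad q(\nu)\ge\sum_{i\ge1}\sigma_i^2 .
\end{equation}
Define
\[
\tau=\sum_{i\ge r-1}\sigma_i,\qquad a=2K+\tau,\qquad Y_i=K+\sigma_i\quad(1\le i\le r-2).
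\]
Then $a+\sum_iY_i=rK+\nu(V)=1$. By~\eqref{eq:fdual}, it is enough to show that
\begin{equation}\label{eq:goal}
q(\mu)\ge(2\lambda a-W)+\sum_{i=1}^{r-2}\big(Y_i^2-(\lambda-Y_i)^2\big).
\end{equation}

Let $\rho_g$ be the sum of $\nu_S$ over the $(r-1)$-cliques $S$ that lie in a member of $\C_g$. All $r$-cliques through a given $(r-1)$-clique are linked, so
\begin{equation}\label{eq:rho}
\rho_1+\dots+\rho_s\le\sigma_{r-1}\le\tau .
\end{equation}
The cover from step $g$ vanishes on all later tiles and on all the cliques $S$. So by Lemma~\ref{lem:solo}(a),(c), every tile $T$ from step $g$ satisfies
\begin{align}
M(T,\pi_{g'})&\ge4\kappa_{g'}+\sum_{i=1}^{r-2}\big(1+[i>j(T)]\big)\kappa_{g'}\qquad\text{for }g'>g,\label{eq:Tpi}\\
M(T,\nu)&\ge2\tau+\sum_{i=1}^{r-2}\big(1+[i>j(T)]\big)\sigma_i-[j(T)=r-1]\,\rho_g .\label{eq:Tnu}
\end{align}
Sum~\eqref{eq:peel} over all steps, and substitute~\eqref{eq:nu}, \eqref{eq:Tpi} and~\eqref{eq:Tnu}. We get $q(\mu)\ge\Lambda+\sum_{i=1}^{r-2}\Lambda_i$, where
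\begin{align*}
\Lambda&=(2K)^2-\sum_g(2\kappa_g)^2+4K\tau+\sigma_{r-1}^2-\sum_{g:\,j_g=r-1}(2\kappa_g\rho_g-\kappa_g^2),\\
\Lambda_i&=\sigma_i^2+\sum_g\Big([i\le j_g]\kappa_g^2+2\kappa_g\big(1+[i>j_g]\big)(K_{>g}+\sigma_i)\Big)\\
&=Y_i^2-\sum_{g:\,j_g<i}\kappa_g\big(\kappa_g-2(K_{>g}+\sigma_i)\big).
\end{align*}

\begin{claim}\label{cl:top}
We have $\Lambda\ge2\lambda a-W$.
\end{claim}

\begin{proof}
Let $\theta$ be the largest $\kappa_g$ with $j_g=r-1$, or $\theta=0$ if there is none. By~\eqref{eq:rho}, the last sum in $\Lambda$ is at most $2\theta\sigma_{r-1}-\theta^2$, which is at most $\sigma_{r-1}^2$. If $2K\ge\lambda$, then Fact~\ref{fact:W} gives
\[
\Lambda\ge(4\lambda K-W)+2\lambda\tau=2\lambda a-W .
\]
Otherwise the support of $\nu$ has no $r$-clique. Then $\tau=\sigma_{r-1}$, and
\[
\Lambda\ge a^2-\sum_g(2\kappa_g)^2-(2\theta\tau-\theta^2).
\]
We can write $\tau$ as a sum of numbers in $[0,2\kappa]$ whose squares add up to at least $2\theta\tau-\theta^2$. This is trivial if $\theta=0$. If $\theta>0$, use summands $2\theta$ and one summand $u\in[0,2\theta)$, whose squares add up to $2\theta\tau-u(2\theta-u)$. Now apply Fact~\ref{fact:W} to these numbers together with $2\kappa_1,\dots,2\kappa_s$.
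\end{proof}

\begin{claim}\label{cl:layer}
Unless $s=2$ and $2\kappa_1<\lambda<\kappa_1+2\kappa_2$, we have $\Lambda_i\ge Y_i^2-(\lambda-Y_i)^2$ for each $i$.
\end{claim}

\begin{proof}
We first check that
\begin{equation}\label{eq:room}
\lambda\ge(\kappa_1+\dots+\kappa_g)+\kappa_g\qquad\text{for }1\le g\le s .
\end{equation}
For $g<s$ this holds because the process did not stop after step $g$. For $g=s=1$ it follows from $\lambda\ge2\kappa$. For $g=s=2$ we have $\lambda>2\kappa_1$, so it holds by assumption. For $g=s\ge3$ it follows from $\lambda>2(K-\kappa_s)$ and $K-\kappa_s\ge2\kappa_s$.

Put $R_g=K_{>g}+\sigma_i$, and consider the sum of $\kappa_g(\kappa_g-2R_g)$ over all $g$ with $j_g<i$. If it has no positive term, we are done. Otherwise let $g$ index the first positive term. The later terms add up to at most $R_g^2$, so the whole sum is at most $(\kappa_g-R_g)^2$. By~\eqref{eq:room}, we have $\lambda-Y_i\ge\kappa_g-R_g>0$, and the claim follows.
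\end{proof}

These two claims give~\eqref{eq:goal} except in one case, which we treat next.

\begin{claim}
If $s=2$ and $2\kappa_1<\lambda<\kappa_1+2\kappa_2$, then~\eqref{eq:goal} holds.
\end{claim}

\begin{proof}
Put $d=\kappa_1-\kappa_2\ge0$. We use~\eqref{eq:peel} only for the first step:
\[
q(\mu)\ge\big(j_1\kappa_1^2+2\kappa_1M(T_1,\pi_2)+q(\pi_2)\big)+\big(2\kappa_1M(T_1,\nu)+2M(\pi_2,\nu)+q(\nu)\big).
\]
Let $P_u$ be the $j_1$ sets associated with $T_1$. They are independent, so $\pi_2(P_u)\le\kappa_2$. By Lemma~\ref{lem:solo}(a) and~\eqref{eq:indep}, the first bracket is at least
\[
4r\kappa_1\kappa_2+\sum_u\big(\kappa_1-\pi_2(P_u)\big)^2\ge4r\kappa_1\kappa_2+j_1d^2 .
\]
Apply~\eqref{eq:Tnu} to $T_1$ and to every tile from step~2. Together with~\eqref{eq:nu} and~\eqref{eq:rho}, this shows that the second bracket is at least
\[
(4K-2\kappa_1)\tau+\sum_{i=1}^{r-2}\big(\sigma_i^2+2K\sigma_i+2[i>j_1]\kappa_1\sigma_i\big).
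\]
Since $4\kappa_1\kappa_2=K^2-d^2$, we obtain
\[
q(\mu)\ge8\kappa_1\kappa_2+2(\kappa_1+2\kappa_2)\tau+\sum_{i=1}^{r-2}\big(Y_i^2-[i>j_1](d^2-2\kappa_1\sigma_i)\big).
\]
By Fact~\ref{fact:W} and $\lambda<\kappa_1+2\kappa_2$, the first two terms add up to at least $2\lambda a-W$. If $d^2-2\kappa_1\sigma_i>0$, then $\sigma_i<d$, and $\lambda>2\kappa_1$ gives $\lambda-Y_i>d-\sigma_i>0$. In that case
\[
d^2-2\kappa_1\sigma_i\le(d-\sigma_i)^2\le(\lambda-Y_i)^2 .
\]
Thus~\eqref{eq:goal} holds.
\end{proof}

This proves Proposition~\ref{prop:small}.

\subsection{Overview of the proof for large tilings}

Proposition~\ref{prop:large} makes no assumption on the cliques outside $\C$. So we may change the weighting freely, provided that we control one linear function, the weight of a cover of $\C$. We take the worst weighting. Lemma~\ref{lem:peel} is sharp at $\kappa_0$, which keeps this weighting away from the boundary of the range. The first and second order conditions for a minimum then show that a shift of the form $M$ is positive semidefinite on a hyperplane. This forces all of $\C$ into a single clique, and a direct calculation finishes the proof.

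\subsection{Large tilings}

We prove Proposition~\ref{prop:large}. Fix $G$ and $\C$, and consider the continuous function
\[
\Phi(\mu)=q(\mu)-f_r(\TIL(\C,\mu))
\]
on the compact set of probability weightings with $\TIL(\C,\mu)\ge\kappa_0$. Suppose that its minimum is negative. Among the minimizers, choose $\mu$ with the smallest support. Delete the vertices outside the support, together with the members of $\C$ that meet them. The family stays closed, and now $\mu>0$.

Write $q=q(\mu)$, $\kappa=\TIL(\C,\mu)$ and $y=1-r\kappa$. We have $\kappa>\kappa_0$ by Lemma~\ref{lem:peel}, and $\kappa<\frac1r$ because $f_r(\frac1r)=0$. Define $\xi\in\mathbb R^V$ by $\xi(v)=M(v,\mu)-q$, and note that $\langle\xi,\mu\rangle=0$.

\begin{claim}\label{cl:var}
Let $\cc$ be any optimal cover. Then $\xi=\alpha(\kappa-\cc)$ for some $\alpha>0$. Moreover, $M(z,z)>0$ for every $z\ne0$ with $z(V)=\langle\cc,z\rangle=0$.
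\end{claim}

\begin{proof}
Suppose that $z(V)=0$ and $\langle\cc,z\rangle=-\delta\le0$. For small $t>0$, the tiling number of $\mu+tz$ lies in $[\kappa_0,\kappa-t\delta]$. The minimality of $\Phi(\mu)$ and Fact~\ref{fact:f} give
\begin{equation}\label{eq:var}
2t\langle\xi,z\rangle+t^2M(z,z)=q(\mu+tz)-q\ge\gamma t\delta .
\end{equation}
When $\delta=0$ this applies to both $z$ and $-z$, so $\langle\xi,z\rangle=0$ and $M(z,z)\ge0$. Hence $\xi$ is an affine function of $\cc$. Since $\langle\xi,\mu\rangle=0$, it has the form $\alpha(\kappa-\cc)$. The cover $\cc$ is not constant, because $\kappa<\frac1r$ and $\C\neq\emptyset$. So there is a vector $z$ with $\delta=1$, and then~\eqref{eq:var} gives $2\alpha\ge\gamma$.

Suppose that $z\ne0$, $\delta=0$ and $M(z,z)=0$. Then $q(\mu+tz)=q$ for all $t$. As long as $\mu+tz\ge0$, its tiling number is at most $\kappa$. It cannot drop below $\kappa$, since by continuity it would then take a value in $[\kappa_0,\kappa)$, where $\Phi$ is smaller. So increasing $t$ until a coordinate vanishes gives a minimizer with smaller support, a contradiction.
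\end{proof}

Define $M^*(z,z')=M(z,z')-q\,z(V)z'(V)$. Then
\begin{equation}\label{eq:psd}
M(z,z)\ge M^*(z,z)\ge0\qquad\text{whenever }\langle\xi,z\rangle=0 .
\end{equation}
Indeed, $z'=z-z(V)\mu$ satisfies $z'(V)=\langle\xi,z'\rangle=0$, and so $\langle\cc,z'\rangle=0$. As $M^*(\mu,\cdot)=\langle\xi,\cdot\rangle$, we get $M^*(z,z)=M^*(z',z')=M(z',z')\ge0$.

Call a maximal clique \emph{active} if it contains a member of $\C$. Since $\C$ is closed, all $r$-subsets of an active clique belong to $\C$.

\begin{claim}\label{cl:sign}
Let $Q$ be active and $v\notin Q$. Let $A$ be the set of non-neighbours of $v$ in $Q$, and let $z$ be the vector $v-A$. Then $M(z,z)=1-|A|\le0$ and $\langle\xi,z\rangle>0$.
\end{claim}

\begin{proof}
Averaging over the $r$-subsets of $Q$ gives $\cc(Q)\ge|Q|/r>\kappa|Q|$, so $\xi(Q)<0$. As $Q$ is maximal, we have $A\ne\emptyset$ and $M(Q,\mu)\ge1$. Since $\xi(Q)=M(Q,\mu)-q|Q|$, it follows that $q|Q|>1$. Direct calculation gives $M(z,z)=z(V)=1-|A|$ and $M(z,Q)=0$. Therefore
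\[
M^*(Q,Q)=|Q|-q|Q|^2<0,\qquad M^*(z,Q)\ge0,\qquad M^*(z,z)\le1-|A| .
\]
Suppose that $\langle\xi,z\rangle\le0$. Then $z-\theta Q$ is orthogonal to $\xi$ for some $\theta\ge0$. By~\eqref{eq:psd} and the three inequalities above, $\theta=0$ and $|A|=1$. But then $z(V)=\langle\cc,z\rangle=M(z,z)=0$, contrary to Claim~\ref{cl:var}.
\end{proof}

\begin{claim}
There is exactly one active clique.
\end{claim}

\begin{proof}
There is at least one, as $\C\ne\emptyset$. Suppose that $Q$ and $Q'$ are distinct active cliques. Pick $v\in Q'\setminus Q$ and a non-neighbour $u\in Q$ of $v$, and note that $u\notin Q'$. Let $A\ni u$ be the set of non-neighbours of $v$ in $Q$, and let $A'\ni v$ be the set of non-neighbours of $u$ in $Q'$. The vectors $z=v-A$ and $z'=u-A'$ satisfy
\[
M(z,z')=1-1-1+M(A,A')\ge0 .
\]
By Claim~\ref{cl:sign}, both $\langle\xi,z\rangle$ and $\langle\xi,z'\rangle$ are positive. So $z-\theta z'$ is orthogonal to $\xi$ for some $\theta>0$, and~\eqref{eq:psd} gives
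\[
0\le(1-|A|)-2\theta M(z,z')+\theta^2(1-|A'|).
\]
Hence $|A|=|A'|=1$. Then $z'=-z$, so the two inner products cannot both be positive.
\end{proof}

Let $Q$ be the active clique. Then $\C$ consists of the $r$-subsets of $Q$. As $\C$ is closed,
\begin{equation}\label{eq:out}
\text{every vertex outside $Q$ has at most $r-2$ neighbours in $Q$.}
\end{equation}

\begin{claim}\label{cl:level}
There is a partition $Q=Z\sqcup X$ with $j:=|Z|\le r-1$ such that the vector $\frac1{r-j}X$ is an optimal cover.
\end{claim}

\begin{proof}
An optimal cover $\cc$ vanishes outside $Q$, because $\mu>0$. Let $T$ consist of $r$ vertices of $Q$ with the smallest values of $\cc$. Put $X_\theta=\{v:\cc(v)>\theta\}$ for $\theta\ge0$. Then
\[
\int_0^\infty\mu(X_\theta)\,d\theta=\kappa\le\kappa\,\cc(T)=\kappa\int_0^\infty|T\cap X_\theta|\,d\theta .
\]
So some $X=X_\theta$ meets $T$ and satisfies $\mu(X)\le\kappa|T\cap X|$. The set $Z=Q\setminus X$ is then a proper subset of $T$, and $|T\cap X|=r-|Z|$. Every $r$-subset of $Q$ has at least $r-|Z|$ vertices in $X$, and the claim follows.
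\end{proof}

Put $t=\mu(V\setminus Q)$. By Claim~\ref{cl:level},
\[
\mu(X)=(r-j)\kappa,\qquad\mu(Z)=y-t+j\kappa .
\]
We now show that $q\ge f_r(\kappa)$, which contradicts the choice of $\mu$.

Suppose first that $t=0$. Then $j\ge1$, since $y>0$, and
\[
q\ge\mu(Z)^2/j=4\kappa y+(y-j\kappa)^2/j .
\]
For $j\le r-2$ this is $A_j$. For $j=r-1$ it is at least $A_{r-2}$, because $y\le(r-2)\kappa$ and $(y-j\kappa)^2/j$ increases with $j$ for $j\ge y/\kappa$.

Suppose now that $t>0$. By~\eqref{eq:slack}, each $v\in X$ has $\mu(v)\le\kappa$. Any two vertices $u,v\notin X$ are adjacent, as we see by applying Claim~\ref{cl:var} to the cover $\frac1{r-j}X$ and to $z=u-v$. Put $h=r-2-j$. By~\eqref{eq:out}, we have $h\ge0$, and each vertex outside $Q$ has at most $h$ neighbours in $X$. Let $b_1,\dots,b_h\in[0,\kappa]$ be the $h$ largest weights in $X$. Then
\[
q\ge\frac{\mu(Z)^2}{j}+\sum_{i=1}^hb_i^2+2t\Big((h+2)\kappa-\sum_{i=1}^hb_i\Big).
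\]
Here and below, the term with denominator $j$ is omitted if $j=0$, and in that case $t=y$. Let $t'=\min\{t,\kappa\}$. For $b\in[0,\kappa]$ we have $b^2+2t(\kappa-b)\ge t'(2\kappa-t')$. Hence
\[
q\ge4\kappa y+E,\qquad\text{where}\quad E=\frac{(y-t-j\kappa)^2}{j}+h\,t'(2\kappa-t').
\]
We compare this with~\eqref{eq:AB} and~\eqref{eq:round}.
\begin{itemize}
\item Let $j=0$. If $y\le\kappa$, then $4\kappa y+E=B$. Otherwise $E\ge\kappa^2$, and we use~\eqref{eq:round} with the integer~$1$.
\item Let $j\ge1$ and $y\le j\kappa$. Then $E\ge(y-j\kappa)^2/j$, so $q\ge A_j$.
\item Let $j\ge1$ and $w:=y-j\kappa>0$. Then $h\ge1$, so $jE\ge(w-t)^2+t'(2\kappa-t')$. This is at least $\kappa^2$ if $t\ge\kappa$. If $t\le\kappa$, it equals $w^2+2t(\kappa-w)$, which is at least $\min\{w,\kappa\}^2$. Thus $q\ge A_j$ when $w\le\kappa$, and~\eqref{eq:round} applies when $w>\kappa$.
\end{itemize}
In all cases $q\ge f_r(\kappa)$. This proves Proposition~\ref{prop:large}.

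\subsection{The furthermore part of the statement}

Suppose that $q(\mu)<\frac1r$, and let $\C$ be a $K_r$-component that maximizes $\kappa=\TIL(\C,\mu)$. Since $f_r(\frac1{2r})=\frac1r$, the main part gives $\kappa>\frac1{2r}$. So $y=1-r\kappa<r\kappa$.

Assume that no member of $\C$ lies in an $(r+1)$-clique. Then $M(v,T)\ge1$ for all $v\in V$ and $T\in\C$. Take a maximum $\C$-tiling with load $\pi$, and put $\nu=\mu-\pi$. We have $q(\pi)\ge r\kappa^2$ and $\nu(V)=y$. Let $T$ be a tile that minimizes $M(T,\nu)$. For each $u\in T$, let $P_u$ now be the set of all $v\in V$ for which $u$ is the only vertex of $T$ with $M(u,v)=1$. This set is independent, since an edge $vv'$ in it would extend $T-u+v\in\C$ to an $(r+1)$-clique. Writing $p_u=\nu(P_u)$, we get
\begin{align*}
q(\mu)&\ge r\kappa^2+2\kappa\Big(2y-\sum_{u\in T}p_u\Big)+\sum_{u\in T}p_u^2
=4\kappa y+\sum_{u\in T}(\kappa-p_u)^2\\
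&\ge4\kappa y+\frac{(r\kappa-y)^2}{r}=\frac1r .
\end{align*}
The last inequality uses $\sum_up_u\le y<r\kappa$. This contradiction completes the proof of Theorem~\ref{thm:weighted}.

\section{Comparing the proofs}\label{sec:compare}

In~\cite{HHP}, the minimum degree condition is used to find one light clique for a given cover. An average degree condition says nothing about the vertices where the cover is small, and with many $K_r$-components there are many covers to handle. We deal with this in two ways. For small $\kappa$, the covers are chosen successively, so that each vanishes on all later tiles. For large $\kappa$, a single cover suffices, and at the worst weighting it is an affine function of the degree.

Several ingredients have predecessors. The sets $P_u$ are a weighted form of the solo neighbours in the proof of the Hajnal--Szemer\'edi Theorem by Kierstead and Kostochka~\cite{KK}. Counting edges between the pieces of a maximal clique packing is the method of~\cite{ABHP,HHLZ}. Here the cover supplies the types of the pieces, which is why no case analysis depending on $r$ is needed. Optimizing over vertex weights with minimal support goes back to Motzkin and Straus~\cite{MS}.

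The graph ($\mathrm A_j$) has at most $\kappa n+O(1)$ disjoint $r$-cliques. So whenever it is extremal, and in particular for $\kappa_0\le\kappa\le\frac1{r+1}$, a power of a path has the same asymptotic threshold as a $K_r$-tiling of the same order. For $r=3$ and $r=4$, our values in this range agree with those in~\cite{ABHP} and~\cite{HHLZ}.

\section{Further possible applications}\label{sec:further}

Theorem~\ref{thm:main} is asymptotic, and we have not determined the exact values. A stability version of Theorem~\ref{thm:weighted} would be the natural first step. It has to allow for several extremal structures. For instance, the graph ($\mathrm A_{r-1}$) ties with (C) at $\kappa=1/(2m(r-1)+1)$ for every $m\ge1$.

We have shown that Theorem~\ref{thm:band} is sharp only for graphs on more than a $\frac1r$ fraction of the vertices. Below that, a $K_r$-component may host an unbalanced graph $F$ without the help of an $(r+1)$-clique. It seems natural to approach this range with covers that weight the $r$ colours differently.

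\begin{thebibliography}{99}

\bibitem{ABH} P.~Allen, J.~B\"ottcher, and J.~Hladk\'y. Filling the gap between Tur\'an's theorem and P\'osa's conjecture. \emph{J. Lond. Math. Soc.} 84 (2011), 269--302.

\bibitem{ABHP} P.~Allen, J.~B\"ottcher, J.~Hladk\'y, and D.~Piguet. A density Corr\'adi--Hajnal theorem. \emph{Canad. J. Math.} 67 (2015), 721--758.

\bibitem{AY} N.~Alon and R.~Yuster. The Tur\'an number of sparse spanning graphs. \emph{J. Combin. Theory Ser. B} 103 (2013), 337--343.

\bibitem{BPTW} J.~B\"ottcher, K.~P. Pruessmann, A.~Taraz, and A.~W\"urfl. Bandwidth, expansion, treewidth, separators and universality for bounded-degree graphs. \emph{European J. Combin.} 31 (2010), 1217--1227.

\bibitem{BST} J.~B\"ottcher, M.~Schacht, and A.~Taraz. Proof of the bandwidth conjecture of Bollob\'as and Koml\'os. \emph{Math. Ann.} 343 (2009), 175--205.

\bibitem{EG} P.~Erd\H{o}s and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

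\bibitem{FS} R.~J. Faudree and R.~H. Schelp. Path Ramsey numbers in multicolorings. \emph{J. Combin. Theory Ser. B} 19 (1975), 150--160.

\bibitem{GH} C.~Grosu and J.~Hladk\'y. The extremal function for partial bipartite tilings. \emph{European J. Combin.} 33 (2012), 807--815.

\bibitem{HHP} J.~Hladk\'y, P.~Hu, and D.~Piguet. Koml\'os's tiling theorem via graphon covers. arXiv:1607.08415.

\bibitem{Hng} E.~K. Hng. Minimum degrees for powers of paths and cycles. \emph{SIAM J. Discrete Math.} 36 (2022).

\bibitem{HHLZ} J.~Hou, C.~Hu, X.~Liu, and Y.~Zhang. Density Hajnal--Szemer\'edi theorem for cliques of size four. arXiv:2501.00801.

\bibitem{KK} H.~A. Kierstead and A.~V. Kostochka. A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring. \emph{Combin. Probab. Comput.} 17 (2008), 265--270.

\bibitem{Kom} J.~Koml\'os. Tiling Tur\'an theorems. \emph{Combinatorica} 20 (2000), 203--218.

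\bibitem{KSS} J.~Koml\'os, G.~N. S\'ark\"ozy, and E.~Szemer\'edi. Proof of the Seymour conjecture for large graphs. \emph{Ann. Comb.} 2 (1998), 43--60.

\bibitem{KS} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H{o}s is eighty, Vol.~2}, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{LS} R.~Lang and N.~Sanhueza-Matamala. On sufficient conditions for spanning structures in dense graphs. \emph{Proc. Lond. Math. Soc.} 127 (2023).

\bibitem{Luc} T.~\L uczak. $R(C_n,C_n,C_n)\le(4+o(1))n$. \emph{J. Combin. Theory Ser. B} 75 (1999), 174--187.

\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{XKXZ} C.~Xiao, G.~O.~H. Katona, J.~Xiao, and O.~Zamora. The Tur\'an number of the square of a path. \emph{Discrete Appl. Math.} 307 (2022), 1--14.

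\bibitem{Yuan} L.-T. Yuan. Extremal graphs of the $p$th power of paths. \emph{European J. Combin.} 104 (2022).

\end{thebibliography}

\end{document}
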